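# Universality of the Mordell–Tornheim and root system zeta-functions in several complex variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Mordell–Tornheim zeta-functions and the zeta-functions of all irreducible root systems of rank at least two are universal in all of their complex variables. This answers a question of Andersson for a large class of Shintani and Mahler type series. The result is unconditional, and for every compact subset of the critical tube we determine exactly which functions can be approximated.

## 1. Introduction and main results

### 1.1 Universality in one variable

Let $K$ be a compact subset of the strip $1/2<\operatorname{Re}s<1$ with connected complement. Let $f$ be continuous and zero-free on $K$ and holomorphic in its interior. Voronin's theorem [16], in its modern form, says that for every $\varepsilon>0$ the real $t$ with $\max_K|\zeta(s+it)-f(s)|<\varepsilon$ have positive lower density.

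Bagchi [2] explained this by showing that the translates of $\zeta$ are distributed like $\sum\omega(n)n^{-s}$, where $\omega$ is a random unimodular completely multiplicative function. The support of this distribution can be found because the logarithm of the series is a sum of independent terms.

### 1.2 Universality in several variables

The first Dirichlet series known to be universal in several variables is due to Andersson [1]. Answering a question of Matsumoto, he treated the Euler–Zagier and multiple Hurwitz zeta-functions, and he closed by asking which other multiple Dirichlet series are universal.

In his series every complex variable has its own summation index. This fails for the Mordell–Tornheim zeta-function [10]
$$\zeta_{MT,r}(s)=\sum_{x_1,\dots,x_r\ge1}(x_1+\dots+x_r)^{-s_0}x_1^{-s_1}\cdots x_r^{-s_r}.$$
It also fails for the zeta-function of a root system $\Phi$ with fundamental weights $\lambda_i$ [8],
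$$\zeta_\Phi(s)=\sum_{x_1,\dots,x_r\ge1}\ \prod_{\alpha\in\Phi^+}\langle\alpha^\vee,x_1\lambda_1+\dots+x_r\lambda_r\rangle^{-s_\alpha},$$
which is the multivariable form of Witten's zeta-function. The random models of these series mix addition and multiplication, and they have no evident expression through sums of independent terms.

For double series of Tornheim type, Nakamura and Pańkowski [13] proved universality in one variable with the others fixed, and mean squares were studied in [14]. We know of no universality theorem in several variables for either family.

### 1.3 Main results

Let $N\ge r\ge2$. Let $P_0,\dots,P_N$ be non-constant homogeneous polynomials in $x=(x_1,\dots,x_r)$ with non-negative real coefficients. We assume that
$$P_0=a_1x_1+\dots+a_rx_r,\qquad P_i=x_i\quad(1\le i\le r),$$
where the $a_i$ are positive integers. With $\mathbb N=\{1,2,\dots\}$ put
$$Z(s)=\sum_{x\in\mathbb N^r}P(x)^{-s},\qquad P(x)^{-s}=\prod_{j=0}^NP_j(x)^{-s_j},\qquad\langle s\rangle=\sum_{j=0}^Ns_j\deg P_j .$$
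This includes $\zeta_{MT,r}$. It includes $\zeta_\Phi$ for irreducible $\Phi$, with $P_0$ given by the highest coroot. Series of this kind are known to continue meromorphically [7, 10]; we reprove what we need in Section 8.

Write $\sigma=\operatorname{Re}s$. For $v\in[0,\infty)^r$ let $\deg_vP_j$ be the maximum of $v\cdot k$ over the monomials $x^k$ of $P_j$. The series converges absolutely if $\langle\sigma\rangle>r$ and
$$\sum_j\sigma_j\deg_vP_j>v_1+\dots+v_r\qquad\text{for all }v\ne0\text{ with }\min_iv_i=0.\tag{1}$$
For linear $P_j$ it suffices to test $v\in\{0,1\}^r$. The *critical tube* is
$$\mathcal T=\{s\in\mathbb C^{N+1}:\ (1)\text{ holds and }r/2<\langle\sigma\rangle<r\}.$$
Every value of $\langle\sigma\rangle$ in this range occurs: take $\sigma_1=\dots=\sigma_r=1-a$, $(r-1)a<\sigma_0<ra$, and the other $\sigma_j$ zero. For $\langle\sigma\rangle>r$ the translates of $Z$ are bounded, and for $\langle\sigma\rangle\le r/2$ the sum $\sum|P(x)^{-s}|^2$ diverges.

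Fix $m$ with $r\le m\le N$. We regard $t\in\mathbb R^{m+1}$ as the vector $(t_0,\dots,t_m,0,\dots,0)$.

**Theorem 1.** *Suppose that $P_0\cdots P_N$ has no repeated factor. Let $f$ be holomorphic on a Runge domain $E\subset\mathcal T$, and let $K\subset E$ be compact with*
$$|\operatorname{Re}(s_j-s_j')|<1\qquad(s,s'\in K,\ 0\le j\le N).\tag{2}$$
*Then for every $\varepsilon>0$,*
$$\liminf_{T\to\infty}\frac1{T^{m+1}}\operatorname{meas}\Big\{t\in[0,T]^{m+1}:\max_{s\in K}|Z(s+it)-f(s)|<\varepsilon\Big\}>0.\tag{3}$$

The case $m=N$ is universality in the sense of [1]. The case $m=r$ shows that fewer shifts suffice. For example, $\zeta_{E_8}$ approximates arbitrary holomorphic functions of its $120$ variables when only nine of them are shifted.

**Corollary 1.** *Let $Z$ be $\zeta_{MT,r}$, or $\zeta_\Phi$ with $\Phi$ irreducible of rank $r\ge2$, and let $n$ be its number of variables. Then (3) holds whenever $f$ is holomorphic on a Runge domain in*
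$$\Big\{s\in\mathbb C^n:\ \frac{r-1}{n-1}<\operatorname{Re}s_j<\frac rn\ \text{ for all }j\Big\}$$
*and $K$ is a compact subset of that domain.*

*Proof.* Let $N_k$ be the largest number of the linear forms that involve only some $k$ of the $x_i$. Then $N_1=1$ and $N_r=n$. The sequence $N_k$ is convex; for root systems this is seen by inspecting the Dynkin diagrams. Hence any $k<r$ of the variables occur in at least $n-N_{r-k}\ge k(n-1)/(r-1)$ forms altogether. This gives (1), and the other conditions are clear. ∎

**Corollary 2.** *Suppose that $P_0\cdots P_N$ has no repeated factor, and let $O$ be a non-empty open subset of $\mathcal T\cap\mathbb R^{N+1}$. The zeros of $Z$ in $O+i[0,T]^{N+1}$ have $2N$-dimensional Hausdorff measure $\gg T^{N+1}$ for large $T$.*

*Proof.* Apply Theorem 1 with $m=N$ and $f=s_0-s_0^*$ on a small ball about $s^*\in O$. Rouché's theorem gives $\gg T^{N+1}$ disjoint balls of fixed radius centred at zeros. Now apply Lelong's lower bound for the volume of an analytic set in each ball. ∎

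Some condition like (2) is necessary, because
$$\zeta_{MT,2}(s_0,s_1,s_2)=\zeta_{MT,2}(s_0+1,s_1-1,s_2)+\zeta_{MT,2}(s_0+1,s_1,s_2-1).$$
This identity holds term by term. Our second theorem says that such termwise linear identities are the only obstruction. Let $\mathcal S(K)$ be the closed linear span in $C(K)$ of the functions $P(x)^{-s}$, $x\in\mathbb N^r$.

**Theorem 2.** *Let $K\subset\mathcal T$ be any compact set and let $f\in C(K)$. Then (3) holds for every $\varepsilon>0$ if and only if $f\in\mathcal S(K)$.*

For finite $K$ it follows that every continuous relation among the values $Z(s+it)$, $s\in K$, valid for all $t$, is a consequence of termwise linear ones.

As in [1], a single real parameter suffices in a smaller region.

**Theorem 3.** *Let $v=(v_0,\dots,v_r)$ have positive algebraic entries that are linearly independent over $\mathbb Q$. If $\langle\sigma\rangle>r-1/2$ on $K$, then Theorems 1 and 2 remain true with $t=\tau v$, the lower density being taken over $\tau\in[0,T]$.*

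## 2. Some preliminaries

We write $e(u)=e^{2\pi iu}$, and $\|\cdot\|$ denotes the maximum norm on $K$. Fix a compact neighbourhood $K'\subset\mathcal T$ of $K$. Let $\lambda>r/2$ and $\Lambda<r$ be the minimum and maximum of $\langle\sigma\rangle$ on $K'$. Constants may depend on $K$, $K'$ and the $P_j$.

A *box* is a set $B=\prod_{i=1}^r[X_i,2X_i)$ with $X_i\in\{1,2,4,\dots\}$. To it we attach
$$X=\min X_i,\qquad Y=X_0=\max X_i,\qquad V=X_1\cdots X_r,\qquad W_B=\sup_{x\in B,\ s\in K'}|P(x)^{-s}|.$$
Note that $\sum_BY^{-c}<\infty$ for every $c>0$. For $0\le j\le r$ we write $n_j=P_j(x)$. Then $X_j\le n_j\le CX_j$ on $B$, where $C=2\sum a_i$.

Taking $v_i=\log(X_i/X)$ in (1) gives
$$V|P(x)^{-s}|\ll X^{r-\langle\sigma\rangle}(Y/X)^{-c_0}\qquad(x\in B),\tag{4}$$
with some $c_0>0$, locally uniformly in $\sigma$. Choose $\eta^*\in(1/4,1/2)$ with $r(1-\eta^*)<\lambda$. By (4) there are $A\ge2$ and $c_1\in(0,1)$ such that
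$$V^{1-\eta^*}W_B\ll Y^{-c_1}\ \text{ for all }B,\qquad VW_B\ll Y^{-c_1}\ \text{ if }X<Y^{1/A}.\tag{5}$$
We call $B$ *thick* if $X\ge Y^{1/A}$.

Let $\Gamma$ be the discrete multiplicative group generated by all the values $P_j(x)$, $x\in\mathbb N^r$. Give $\Omega=\widehat\Gamma^{\,m+1}$ its Haar measure. For $\omega=(\omega_0,\dots,\omega_m)\in\Omega$ put
$$\omega[x]=\prod_{j\le m}\omega_j(P_j(x)),\qquad Z_B=\sum_{x\in B}\omega[x]P(x)^{-s},\qquad Z(s,\omega)=\sum_BZ_B .$$
The functions $\omega[x]$ are orthonormal. By the mean value inequality for holomorphic functions on $K'$,
$$\mathbb E\|Z_B\|\ll V^{1/2}W_B\ll Y^{-c_1}.\tag{6}$$
So $Z(s,\omega)$ converges almost surely to an element of $\mathcal S(K)$.

A star restricts a sum to primitive $x$, that is, to $\gcd(x_1,\dots,x_r)=1$. Comparing Fourier coefficients on $\Omega$, we have almost surely
$$Z(s,\omega)=D(s,\omega)\sum_BZ_B^*,\qquad D(s,\omega)=\sum_{d\ge1}\frac{\omega(d)}{d^{\langle s\rangle}},\qquad\omega(d)=\prod_{j\le m}\omega_j(d)^{\deg P_j}.\tag{7}$$
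The series $D$ converges absolutely, since $\lambda>1$.

## 3. Sketch of the proof in the simplest case

Consider $\sum\omega_0(x+y)\omega_1(x)\omega_2(y)(x+y)^{-s_0}x^{-s_1}y^{-s_2}$. On a thin random set of primes put $\omega_1(p)=\omega_2(p)=e(\theta p)$ and $\omega_0(p)=\varphi\, e(-\theta p)$. If $x$, $y$ and $x+y$ all lie in this set, then $\theta$ cancels and the coefficient is $\varphi$, which we may choose. Using many such sets, we can add a prescribed function to the series.

The same primes also divide composite numbers, and the resulting error is far from small. We prove only that in each box it is smaller, by a power of $Y$, than the amount we can add in that box. This is enough to cancel it there. Since each correction creates errors in other boxes, we solve for all corrections at once by a fixed point theorem. The power saving lets the sets of primes become thinner as $Y$ grows. After finitely many stages their effect is negligible, and the remaining primes are left random.

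Choosing a character range by range so as to correct an accumulated error goes back to Cassels [6]. Related constructions appear in [1, 4, 15]. The additive phases, and the estimate for the nonlinear errors in Lemma 7, are what allow us to carry this out here.

## 4. The proofs of Theorems 1, 2 and 3

We need three lemmas, which are proved in Sections 7, 8 and 5 respectively.

**Lemma 1** (Fundamental lemma). *For every $f\in\mathcal S(K)$ and $\varepsilon>0$ we have $\mathbb P(\|Z(s,\omega)-f\|<\varepsilon)>0$.*

**Lemma 2.** *The function $Z$ is holomorphic on $\mathcal T$. If $t$ is uniform on $[0,T]^{m+1}$, then $Z(s+it)$ converges in distribution in $C(K)$ to $Z(s,\omega)$ as $T\to\infty$. Under the hypotheses of Theorem 3 the same holds for $t=\tau v$, with $m=r$.*

**Lemma 3.** *If $P_0\cdots P_N$ has no repeated factor and (2) holds, then $\mathcal S(K)$ contains all polynomials in $s$.*

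*Proof of the theorems.* By Lemma 1 the support of $Z(s,\omega)$ is exactly $\mathcal S(K)$. Theorem 2 follows from Lemma 2 and the portmanteau theorem, applied to open and closed balls about $f$. A holomorphic function on a Runge domain is a uniform limit of polynomials on $K$, so Lemma 3 gives Theorem 1. Theorem 3 follows in the same way. ∎

## 5. Packets, and the proof of Lemma 3

Fix a small $\beta>0$. Call $x\in B$ *good* if it is primitive and each $n_j$, $0\le j\le r$, has a prime factor greater than $X_j^{1-\beta}$. We use two results on multiplicative functions $h:\mathbb N\to[-1,1]$. Both are uniform in $h$.

* Montgomery and Vaughan [12]: if $|\gamma-a/q|\le q^{-2}$, $(a,q)=1$ and $2\le R\le q\le y/R$, then $\sum_{n\le y}h(n)e(\gamma n)\ll y/\log y+yR^{-1/2}(\log R)^{3/2}$.
* Matomäki and Radziwiłł [9, Theorem 1]: if $H\le y$ and $H\to\infty$, then for all but $o(y)$ integers $u\in[y,2y]$ the means of $h$ on $[u,u+H]$ and on $[y,2y]$ differ by $o(1)$.

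**Lemma 4.** *There is $\kappa=\kappa(\beta)>0$ with the following property. If $\rho>0$ is fixed, $B$ is thick and $Y$ is sufficiently large, then every sub-box of $B$ with sides $\rho X_i$ contains at least $\kappa\rho^rV$ good points.*

*Proof.* We may assume $X_1=X$ and $X_r=Y$. Let $\chi_j$ be the indicator of the integers with a prime factor greater than $X_j^{1-\beta}$, and put $\alpha=-\log(1-\beta)$. An integer $n\le CX_j$ has at most one such factor. By Mertens' theorem, $\chi_j$ therefore has mean $\alpha+o(1)$ on each progression of fixed modulus and length $\gg X_j$ in $[1,CX_j]$.

Let $\varpi$ be the product of the primes up to a constant $z\ge a_1$. For intervals $J\subset[X,2X]$ we claim that, uniformly in $\gamma$,
$$\sum_{n\in J,\ (n,\varpi)=1}(\chi_1(n)-\alpha)e(\gamma n)=o(X).\tag{8}$$
Fix $R$, and choose a reduced fraction $a/q$ with $q\le X/R$ and $|\gamma-a/q|\le R/(qX)$. If $q<R$, use the previous paragraph and partial summation. If $q\ge R$, use the Montgomery–Vaughan bound, noting that $1-\chi_1$ is multiplicative. Then let $R\to\infty$.

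Let $\mathcal X$ be the set of points of the sub-box with $(x_1,\varpi)=1$ and $a_1\varpi\mid x_i$ for $i\ge2$. Consider $\sum_{x\in\mathcal X}\prod_j\chi_j(n_j)$. Fix $x_2,\dots,x_{r-1}$ and detect the equation $n_0=\sum a_ix_i$ by a Fourier integral. Apply (8) to the sum over $x_1$, and Cauchy–Schwarz and Parseval to the sums over $x_r$ and $n_0$. This shows that replacing $\chi_1$ by $\alpha$ costs $o(XY)$, hence $o(V)$ in total.

Now $\chi_0(n_0)=\chi_0(x_1+b)$, where $b=a_1^{-1}\sum_{i\ge2}a_ix_i\asymp Y$ is a multiple of $\varpi$. Apply the Matomäki–Radziwiłł theorem to $(1-\chi_0(n))1_{(n,\varpi)=1}$ with $H=\lfloor\sqrt X\rfloor$, and average. For all but $o(Y)$ values of $b$, the mean of $\chi_0(x_1+b)$ over the admissible $x_1$ is $\alpha+o(1)$. Each $b$ arises from $O(V/(XY))$ tuples $(x_2,\dots,x_r)$. Summing over these tuples gives $(\alpha^{r+1}+o(1))|\mathcal X|$.

The imprimitive points form a proportion at most $\sum_{p>z}p^{-2}+o(1)$ of $\mathcal X$. It remains to choose $z$ large in terms of $\alpha$. ∎

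A *packet* in $B$ is a subset of $B$ of the form
$$Q=\{x\in\mathbb N^r\text{ primitive}:\ n_j\in m_jI_j\text{ for }0\le j\le r\},$$
where $m_j\in\mathbb N$ and $I_j$ is a set of primes in $[X_j/m_j,\,CX_j/m_j]$. Let $v_Q(s)$ be the average of $P(x)^{-s}$ over $x\in Q$.

**Lemma 5.** *Let $\delta>0$ be small. Every thick box with $Y$ sufficiently large has a family of at most $Y^\delta$ packets, each with $m_j\le Y^\delta$ and $|Q|\ge VY^{-\delta}$, such that for every real $x\in B$ there are numbers $w_Q(x)$ with*
$$\Big\|P(x)^{-s}-\sum_Qw_Q(x)v_Q\Big\|\le Y^{-2r},\qquad|w_Q(x)|\le Y^\delta .$$

*Proof.* Take $\beta=\delta/(4r)$. In the coordinates $x_i/X_i$, divide $B$ into dyadic cubes of side $\asymp Y^{-2\beta}$. Call such a cube *rich* if a proportion at least $\kappa/2$ of its lattice points are good.

A good point has $n_j=m_jp_j$ with $p_j$ prime and $m_j\ll Y^\beta$. In each rich cube choose the most frequent vector $(m_j)$. Let $I_i$ consist of the primes $p$ with $m_ip$ in the $i$th side of the cube, and let $I_0$ be as large as allowed. This defines a packet inside the cube with $\gg VY^{-(3r+1)\beta}$ points. There are $O(Y^{2r\beta})$ packets in all.

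Let $\ell$ be a functional on $C(K)$ of norm at most one, and put $g(x)=\ell(P(x)^{-s})$. By the Hahn–Banach theorem it suffices to prove that
$$|g(x)|\le Y^\delta\max_Q|\ell(v_Q)|+Y^{-2r}.\tag{9}$$
The $P_j$ have non-negative coefficients and $W_B\ll1$. Hence, in the scaled coordinates, $g$ is holomorphic and bounded on a fixed complex neighbourhood of $[1,2]^r$.

Let $\mathcal D$ be a dyadic cube of small fixed side $\rho$ containing $x$. On $\mathcal D$ the function $g$ is within $Y^{-3r}$ of a Taylor polynomial $G$ of degree $d\ll\log Y/\log(1/\rho)$. Put $S=\sup_{\mathcal D}|G|$.

The Remez inequality of Brudnyi and Ganzburg [5] states that $S\le(4r|\mathcal D|/|\mathcal E|)^d\sup_{\mathcal E}|G|$ for every $\mathcal E\subset\mathcal D$ of positive measure. By Lemma 4 the rich cubes fill a proportion at least $\kappa/3$ of $\mathcal D$. Since $\kappa$ does not depend on $\rho$, we can fix $\rho$ so that $(12r/\kappa)^d\le Y^\beta$. Then $|G|\ge SY^{-\beta}$ at some point of a closed rich cube.

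By Markov's inequality for polynomials, $G$ varies on that cube by $O(d^2\rho^{-1}Y^{-2\beta}S)=o(SY^{-\beta})$. So the average of $G$ over its packet has modulus at least $SY^{-\beta}/2$. This proves (9). ∎

From now on, "packet" means a member of one of these families.

**Lemma 6.** *Let $b>0$ with $b+2\delta<r-\Lambda$, and let $T\ge1$. If a functional $\ell$ satisfies $\ell(v_Q)\ll Y^b/V$ for all packets with $Y\ge T$, then $\ell(P(y)^{-s})=0$ for all $y\in(0,\infty)^r$. Consequently the finite sums $\sum\mu_Qv_Q$ with $Y\ge T$ and $|\mu_Q|\le VY^{-b}$ are dense in $\mathcal S(K)$.*

*Proof.* The function
$$G(u)=e^{\Lambda u}\ell(P(e^uy)^{-s})=\ell\big(e^{(\Lambda-\langle s\rangle)u}P(y)^{-s}\big)$$
is entire of exponential type and is bounded for $u\le0$. For large $u$ the point $e^uy$ lies in a thick box with $Y\asymp e^u$ and $V\asymp Y^r$. So Lemma 5 gives $G(u)\ll e^{-(r-\Lambda-b-2\delta)u}$.

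A non-zero function of exponential type that is bounded on $\mathbb R$ has $\int\log|G(u)|\,(1+u^2)^{-1}du>-\infty$. Hence $G=0$.

The sums in the last assertion form a convex balanced set. By what we have just proved, any functional bounded on this set annihilates $\mathcal S(K)$. The Hahn–Banach theorem finishes the proof. ∎

*Proof of Lemma 3.* Let $\ell$ annihilate $\mathcal S(K)$. By Lemma 6, $\ell(P(y)^{-s})=0$ for all positive $y$. Continue this identity analytically in the connected set $\mathbb C^r\setminus\{P_0\cdots P_N=0\}$, starting from $y=\mathbf 1$. A loop around a generic point of $P_j=0$ multiplies $P(y)^{-s}$ by $e(\pm s_j)$. So $\ell$ annihilates $P(\mathbf 1)^{-s}$ times any polynomial in $e(s_0),\dots,e(s_N)$.

By (2), $K$ lies in a product of closed rectangles of width less than one. The map $s_j\mapsto e(s_j)$ takes such a rectangle conformally onto an annular sector with connected complement. By Runge's theorem, $P_j(\mathbf 1)^{s_j}s_j^k$ is a uniform limit there of polynomials in $e(s_j)$. Hence $\ell$ annihilates all monomials. ∎

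## 6. A random construction and its error term

Let $\Delta>0$ be sufficiently small in terms of $r,A,\eta^*,\Lambda$. Let $\delta$ be sufficiently small in terms of $\Delta$, and let $Y_*$ be sufficiently large. Implied constants may depend on these choices, but those in exponents such as $O(\Delta)$ and $O(\delta)$ depend only on $r$ and $A$.

### 6.1 The construction

A *design* is a finite set of thick boxes with $Y\ge Y_*$, together with a number $\eta_B\in[3A\Delta,\eta^*]$ for each of them. To each packet $Q$ of such a box we attach three *bundles*. Each bundle consists of $M=\lfloor Y^\Delta\rfloor$ indices, which we call *channels*.

A channel $c$ inherits the data $Y_c,Q_c,m_{c,j},I_{c,j}$ of its packet, and so does a bundle. Put
$$\pi_{c,0}=(CY)^{-2\Delta},\qquad\pi_{c,i}=(CX_i)^{-\eta_B}\quad(1\le i\le r),\qquad\pi_B=\prod_{j=0}^r\pi_{c,j}.$$
At most $Y^{2\delta}$ bundles and $Y^{\Delta+2\delta}$ channels have a given value of $Y$. The primes of $I_{c,j}$ lie in $[Y_c^{1/(2A)},CY_c]$, and those of $I_{c,0}$ are at least $Y_c^{1-\delta}$. Since $Y_*$ is large,
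$$\sum_c\pi_{c,j}\le1,\qquad\sum_{p\in I_{c,j}}\frac1p\le1.\tag{10}$$

We now make independent random choices. For each channel choose $\theta_c$ uniformly in $\mathbb R/\mathbb Z$. For $0\le j\le r$ and each prime $p$, give the pair $(j,p)$ the *label* $c$ with probability $\pi_{c,j}1_{p\in I_{c,j}}$. With the remaining probability the pair is *free*, and then $\omega_j(p)$ is chosen uniformly on the unit circle.

Each bundle $\mathfrak b$ also has a unimodular parameter $\varphi_{\mathfrak b}$, to be chosen later. Put $a_0=-1$. If $(j,p)$ has the label $c\in\mathfrak b$, set
$$\omega_j(p)=e(\theta_ca_jm_{c,j}\,p)\times\begin{cases}\varphi_{\mathfrak b},&j=0,\\1,&j\ge1.\end{cases}$$
For $j>r$ take $\omega_j=1$.

Say that $x$ is *captured* by $c$ if $x\in Q_c$ and all the pairs $(j,n_j/m_{c,j})$ have the label $c$. At most one channel captures $x$, because $n_0/m_{c,0}$ is the largest prime factor of $n_0$. Since $\sum_ja_jn_j=0$, a point captured by $c\in\mathfrak b$ has
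$$\omega[x]=\psi_{\mathfrak b}:=\varphi_{\mathfrak b}\prod_{j=0}^r\omega_j(m_{\mathfrak b,j}).$$
The product depends on $\varphi$ only through bundles with smaller $Y$. So, for each outcome of the random choices, $\varphi\mapsto\psi$ is a homeomorphism of the torus.

For primitive $x\in B$ define
$$E(x)=\omega[x]-M\pi_B\sum_{\mathfrak b}\psi_{\mathfrak b}1_{Q_{\mathfrak b}}(x).$$
The sum is over the bundles of $B$, and the second term is absent if $B$ is not in the design. We have $|E(x)|\le2$.

Let $\mathcal G$ be the event that
$$\Big|\sum_{c\in\mathfrak b}e(\theta_cm_{\mathfrak b,0}\,p)\Big|\le Y_{\mathfrak b}^{0.55\Delta}\qquad\text{for all }\mathfrak b\text{ and all }p\in I_{\mathfrak b,0}.$$
By Hoeffding's inequality, $\mathbb P(\mathcal G)\ge0.9$.

### 6.2 The error estimate

**Lemma 7.** *Let $B$ be thick, $R\ge1$ and $\eta\in[3A\Delta,\eta^*]$. Suppose that $\eta_{B'}\ge\eta$ for all boxes $B'$ of the design with $R\le Y'\le Y^{3A}$. Then, for any fixed weights with $|w(x)|\le1$,*
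$$\mathbb E\Big[1_{\mathcal G}\sup_\varphi\Big|\sum_{x\in B}{}^{\!*}\,w(x)E(x)\Big|\Big]\ll_RV^{1-\eta}Y^{-1.2\Delta}.$$
*The implied constant does not depend on the design.*

*Proof.* We may assume that $Y$ is large in terms of $R$. Put $U=V^{1-\eta}Y^{-2\Delta}$, $\eta_0=2\Delta$, and $\eta_i=\eta$ for $i\ge1$. We must prove the bound $UY^{0.8\Delta}$. For $CR<p\le CY$, the pair $(j,p)$ has at most $p^{O(\Delta)}$ possible labels, each of probability at most $p^{-\eta_j}$.

**Sparse sets of pairs.** For $x,x'\in B$ let $H_j$ be the powerful part of $n_jn_j'$, and put
$$\Theta(x,x')=\prod_{j=0}^r\Big(\frac{H_j}{n_jn_j'}\Big)^{\eta_j}=\prod_{j=0}^r\ \prod_{p\,\|\,n_jn_j'}p^{-\eta_j}.$$
Each value of $n_j$ is taken $O(V/X_j)$ times. So a proportion $O(\tau(h)/h)$ of the pairs have $h\mid n_jn_j'$, where $\tau$ is the divisor function. Summing over powerful $h$, we see that $H_j^\gamma$ has bounded mean for each $\gamma<1/2$.

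Call a set $\mathcal R$ of pairs *sparse* if $|\mathcal R|\ll V^2Y^{-\kappa_0}$ for some $\kappa_0>0$ depending only on $r$ and $A$. For example, the pairs with some $H_j>Y^{1/(20A)}$ form a sparse set.

The variables $H_1,\dots,H_r$ are independent, $\eta\le\eta^*<1/2$, and $H_0^{\eta_0}\ll Y^{4\Delta}$. So, as $\Delta$ is small, Hölder's inequality gives for sparse $\mathcal R$
$$Y^{O(\Delta)}\sum_{(x,x')\in\mathcal R}\Theta(x,x')\ll U^2Y^{-2\kappa'},\tag{11}$$
where $\kappa'>0$ depends only on $r,A,\eta^*$.

**Captured points.** We have
$$E(x)=\omega[x]1_{x\text{ not captured}}+\sum_{\mathfrak b}\psi_{\mathfrak b}\sum_{c\in\mathfrak b}1_{Q_c}(x)\big(1_{c\text{ captures }x}-\pi_B\big).$$
The events that $c$ captures $x$ and $x'$ are independent unless $n_j=n_j'$ for some $j$. Such pairs form a sparse set, and both points are captured with probability at most $\Theta(x,x')$. By (11), each channel contributes $O(UY^{-\kappa'})$ in mean. There are $Y^{O(\Delta)}$ channels of $B$, so together they contribute $O(U)$. It remains to treat the points that are not captured.

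**Patterns.** Let $d_j$ be the part of $n_j$ composed of primes at most $CR$. Let $k_{c,j}$ count, with multiplicity, the other prime factors $p$ of $n_j$ for which $(j,p)$ has the label $c$. With $A'=3A(r+1)$ we have
$$\prod_cY_c^{\sum_jk_{c,j}}\le Y^{A'}.\tag{12}$$
Put $\kappa_1=1/(80AA')$. Call a channel or bundle *large* if its value of $Y$ exceeds $Y^{\kappa_1}$, and *small* otherwise. The *pattern* of $x$ records:

* the numbers $d_j$;
* all $k_{c,j}$, except $k_{c,0}$ for small $c$;
* the total $\sum_{c\in\mathfrak b}k_{c,0}$ for each small bundle $\mathfrak b$.

Let $\mathcal C$ be the set of channels for which some recorded $k_{c,j}$ is positive. Summing over all sets of channels,
$$\sum_{\mathcal C}\prod_{c\in\mathcal C}Y_c^{-\Delta-3\delta}=\prod_c(1+Y_c^{-\Delta-3\delta})\ll1.\tag{13}$$
Also $e^{|\mathcal C|}\le Y^\delta$, by (12) and because $Y_*$ is large.

For given $\mathcal C$ there are $\ll_RY^{O(\delta)}$ patterns. Indeed, the $d_j$ have $\ll_RY^\delta$ possibilities. By Rankin's trick, the $k_{c,j}$ with $c\in\mathcal C$ have at most $Y^{A'\delta}\prod_{c\in\mathcal C}(1-Y_c^{-\delta})^{-r-1}$ possibilities, and the bundle totals have at most $Y^{6\delta}\prod_{\mathfrak b}(1-Y_{\mathfrak b}^{-3\delta})^{-1}$. By (12) and (13) there are $\ll_RY^{O(\Delta)}$ patterns in all.

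Fix a pattern. Let $S$ be the sum of $w(x)\omega[x]$ over the primitive, non-captured $x\in B$ with this pattern. Up to a unimodular factor common to all terms, $\omega[x]$ is the product of its free values $\omega_j(p)$, $p>CR$, and of
$$\prod_ce(\theta_cF_c(x)),\qquad F_c(x)=\sum_{j=0}^ra_jm_{c,j}\sum_pp,$$
where the inner sum runs over the primes counted by $k_{c,j}$. In particular $|S|$ does not depend on $\varphi$.

Expand $|S|^2$ and average over the free values. A pair $(x,x')$ survives only if $d_j=d_j'$ for all $j$ and every $(j,p)$ with $p\,\|\,n_jn_j'$ is labelled. So, even for fixed $\theta$, its expected contribution has modulus at most $Y^{O(\Delta)}\Theta(x,x')$.

In the first two cases below we drop $1_{\mathcal G}$ and also average over $\theta$. This forces $F_c(x)=F_c(x')$ for all $c$. The primes of a given $x'$ have only $Y^{O(\Delta)}$ possible labellings. The surviving pairs therefore lie in a fixed sparse set, once we prove the following.

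$(\ast)$ *For given integers $F_c$, the number of primitive $x\in B$ which, for some labelling, are not captured, have the given pattern and satisfy $F_c(x)=F_c$ for all $c$, is $\ll VY^{-\kappa_2+O(\delta)}$, where $\kappa_2=\kappa_2(r,A)>0$.*

Then (11) gives $\mathbb E|S|\ll UY^{-\kappa'}$, and these patterns contribute $O_R(U)$ in total.

**Case 1: the small channels of $\mathcal C$ have $\prod Y_c>Y^{1/10}$.** Fix also the unrecorded $k_{c,0}$ with $c\in\mathcal C$, in $Y^{O(\delta)}$ ways. By (12), the channels with $\sum_jk_{c,j}>20A'$ have $\prod Y_c\le Y^{1/20}$. From the other small channels of $\mathcal C$ choose a subset $\mathcal C'$ with
$$Y^{\kappa_1}\le\prod_{c\in\mathcal C'}Y_c\le Y^{2\kappa_1}.$$
Let $q_j$ be the product of the primes counted by the $k_{c,j}$, $c\in\mathcal C'$. Then $q=q_0\cdots q_r\le Y^{80A'\kappa_1}\le X$.

We have $\gcd(q_1,\dots,q_r)=1$ because $x$ is primitive, and $q_0$ is coprime to the $a_i$. So the conditions $q_j\mid n_j$ define a lattice of index $q$, which has $O(V/q)$ points in $B$. For each $c\in\mathcal C'$, the equation $F_c(x)=F_c$ determines one of its primes from the others. By (10), the sum of $1/q$ over all choices of primes is at most $\prod_{\mathcal C'}Y_c^{-1/(2A)}\le Y^{-\kappa_1/(2A)}$. This proves $(\ast)$.

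**Case 2: some large $c\in\mathcal C$ has $k_{c,0}\le1$.** Write $k_j=k_{c,j}$ and $m_j=m_{c,j}$. Write $n_j=q_ju_j$, where $q_j$ is the product of the primes counted by $k_j$. These primes exceed $Y^{\kappa_3}$, where $\kappa_3=\kappa_1/(2A)$. Hence $k_j\ll1$.

For $i\ge1$ the primes in $I_{c,i}$ have a common order of size $z_i$, and $u_i\asymp U_i:=X_i/z_i^{k_i}$. The trivial count of these primes and of $u_1,\dots,u_r$ is $O(V)$. We must save a power of $Y$ in this count.

If $k_0=0$, the equation $F_c(x)=F_c$ determines one prime, which saves $Y^{\kappa_3}$.

Now let $k_0=1$. The equation then determines the prime $q_0$ from the other primes. First discard those $x$ for which $n_0$ and some $x_i$ share a prime factor greater than $Y^{\kappa_3}$. Such a prime divides $\sum_{l\ne i}a_lx_l>0$, so it has $O(1)$ possible values once the $x_l$, $l\ne i$, are fixed. Thus only $O(VY^{-\kappa_3})$ points are discarded. For the others we use the congruence
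$$a_1q_1u_1+\dots+a_rq_ru_r\equiv0\pmod{q_0},$$
in which each term is a unit. Put $\kappa_4=1/(2A(r+2))$.

* If $U_i\ge Y^{\kappa_4}$ for some $i$, fix everything except $u_i$. Then $u_i$ lies in one class modulo $q_0$, which saves $\min(q_0,U_i)$.
* If $k_i\ge2$ for some $i$, fix the sum of two of its primes $p,p'$, and fix everything else. This fixes $q_0$. The congruence is quadratic in $p$, so $p$ lies in at most two classes. This saves $\min(q_0,z_i)$.
* Otherwise $k_i=1$ and $u_i\ll Y^{\kappa_4}$ for all $i\ge1$. Then $Y_c\gg Y^{1-\kappa_4}$, so $u_0\ll Y^{2\kappa_4}$. Fix $u_0,\dots,u_r$, in $O(Y^{1/(2A)})$ ways. The equation becomes
$$\sum_{i=1}^ra_i\Big(\frac{m_i}{u_i}-\frac{m_0}{u_0}\Big)x_i=F_c .$$
Suppose that all its coefficients vanish. Since $x$ is primitive and $Q_c$ is non-empty, $\gcd(u_1,\dots,u_r)=\gcd(m_1,\dots,m_r)=1$. Hence $u_j=m_j$ for all $j$ and $x$ is captured, which is excluded. So the equation has at most $V/X\le VY^{-1/A}$ solutions.

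This proves $(\ast)$.

**Case 3: the remaining patterns.** Now every large $c\in\mathcal C$ has $k_{c,0}\ge2$. A capturing channel is large and has $k_{c,0}=1$. So no point with this pattern is captured, and that condition can be dropped from $S$. Let $L$ be the product of the $Y_c$ over the large $c\in\mathcal C$.

Fix $\theta$ in $\mathcal G$. The pairs with $H_0>Y^{1/20}$ are covered by (11), so consider a pair with $H_0\le Y^{1/20}$.

The patterns of $x$ and $x'$ depend only on *coarse labels*, in which, for $j=0$, a small channel is replaced by its bundle. Sum over the admissible coarse labellings. For each of them the expectation factors over the distinct pairs $(j,p)$. For $p\mid H_j$, the moduli of the possible factors have sum at most one. For $p\,\|\,n_jn_j'$ the factor is:

* zero if the pair is free;
* at most $p^{-\eta_j}$ in modulus for a channel of $\mathcal C$;
* at most $p^{-2\Delta}Y_{\mathfrak b}^{0.55\Delta}$ in modulus for a small bundle $\mathfrak b$, by the definition of $\mathcal G$.

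Summed over $\mathfrak b$, the last bound is at most $p^{-2\Delta+0.6\Delta}$.

For $j=0$ there are $O(1)$ ways to place the large labels. The primes carrying them have product at least $L^{2(1-\delta)}$ in each of $n_0$ and $n_0'$. So the total factor for $j=0$ is
$$\ll\Big(\frac{H_0}{Y^2}\Big)^{2\Delta}\Big(\frac{Y^2}{L^{4(1-\delta)}}\Big)^{0.6\Delta}\le Y^{-4\Delta+1.3\Delta}L^{-2\Delta-6\delta}.$$

For $i\ge1$ let $\nu(p)$ be the number of $c\in\mathcal C$ with $p\in I_{c,i}$. Rankin's trick and (10) give
$$\sum_{n,n'<2X_i}\ \prod_{p\,\|\,nn'}\frac{\nu(p)}{p^{\eta}}\le(2X_i)^{2-2\eta}\prod_p\Big(1+\frac{2\nu(p)}p+O(p^{2\eta^*-2})\Big)\ll X_i^{2-2\eta}e^{2|\mathcal C|}.$$
Multiplying these bounds and taking the square root,
$$\mathbb E\,1_{\mathcal G}|S|\ll UY^{0.65\Delta+O(\delta)}L^{-\Delta-3\delta}+UY^{-\kappa'}.$$

By (13), the sum of $L^{-\Delta-3\delta}$ over all sets of large channels is bounded. Also by (13), there are $O(Y^{(\Delta+3\delta)/10})$ sets of small channels with $\prod Y_c\le Y^{1/10}$. So Case 3 contributes $\ll_RUY^{0.75\Delta+O(\delta)}\ll UY^{0.8\Delta}$. ∎

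## 7. Proof of the fundamental lemma, Lemma 1

**Initial step.** Choose numbers $\gamma_0,\dots,\gamma_J\in[3A\Delta,\eta^*]$ and an index $l_0$ such that
$$|\gamma_{l+1}-\gamma_l|\le\delta,\qquad\gamma_0=\gamma_1=\gamma_{J-1}=\gamma_J=\eta^*,\qquad\gamma_{l_0}=3A\Delta .$$
We shall choose $T_0,\dots,T_J$ successively, each sufficiently large, with $T_{l+1}\ge T_l^{3A}$. Put $T_{-1}=1$ and $T_{J+1}=\infty$. *Stage $l$* consists of the thick boxes with $T_l\le Y<T_{l+1}$. The design consists of the stages $1,\dots,J-1$, with $\eta_B=\gamma_l$ in stage $l$.

For a packet $Q$ of a box $B$ in any stage, put
$$\mathcal E_Q(\varphi)=\sum_{x\in B}{}^{\!*}\,w_Q(x)E(x).$$
If $B$ is in the design, let $z_Q$ be the sum of the three numbers $\psi_{\mathfrak b}$ attached to $Q$, and put
$$h_Q=M\pi_B|Q|\gg V^{1-\eta_B}Y^{-\Delta-\delta}.$$
Otherwise put $h_Q=z_Q=0$. By Lemma 5,
$$Z_B^*=\sum_Q\big(h_Qz_Q+\mathcal E_Q(\varphi)\big)v_Q+O(Y^{-r}).\tag{14}$$

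In stage $l$, Lemma 7 applies with $R=T_{l-1}$ and with $\eta$ the least of the $\gamma_{l'}$, $|l'-l|\le1$. So the inequality
$$\max_Q\sup_\varphi|\mathcal E_Q(\varphi)|\le V^{1-\eta}Y^{-1.1\Delta}\tag{15}$$
fails, within $\mathcal G$, with probability $\ll_RY^{2\delta-0.1\Delta}$. Taking each $T_l$ large in terms of $T_{l-1}$, we ensure that (15) holds for all boxes of all stages with probability at least $0.8$. Fix such an outcome.

In the design we have $\eta\ge\eta_B-\delta$, so (15) gives $|\mathcal E_Q|\le h_Q/4$. In the stages $0$ and $J$ we have $\eta=\eta^*$, so (5), (14) and (15) give
$$\|Z_B^*\|\ll Y^{-c_1}.\tag{16}$$
By (5), the bound (16) also holds for all boxes that are not thick.

Let $\mu$ be the Möbius function, and put
$$f_\omega=f\sum_{d<T_0}\frac{\mu(d)\omega(d)}{d^{\langle s\rangle}}-\sum_{B:\,Y<T_0}Z_B^* .$$
This belongs to $\mathcal S(K)$, because $d^{-\langle s\rangle}P(x)^{-s}=P(dx)^{-s}$. It involves only primes up to $CT_0$, all of which are free. So it does not depend on $\varphi$, and it lies in a compact subset of $\mathcal S(K)$ determined by $f$ and $T_0$.

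Apply Lemma 6 with $b=(3Ar+2)\Delta$ and $T=T_{l_0}$. If $T_{l_0+1}$ is large enough, every element of this compact set is within $\varepsilon$ of a sum $\sum\mu_Qv_Q$ over the packets of stage $l_0$, with $|\mu_Q|\le VY^{-b}\le h_Q/4$. Choose such a sum for $f_\omega$, and put $\mu_Q=0$ in the other stages.

**Fixed point step.** For $|z|\le1/2$ the three unimodular numbers
$$-1,\qquad\frac{1+z}{|1+z|}\exp\Big(\pm i\arccos\frac{|1+z|}2\Big)$$
depend continuously on $z$ and have sum $z$. So a vector $z=(z_Q)$ with $|z_Q|\le1/2$, indexed by the packets of the design, determines $\psi$, and hence $\varphi=\varphi(z)$, continuously. The map
$$z\longmapsto\Big(\frac{\mu_Q-\mathcal E_Q(\varphi(z))}{h_Q}\Big)_Q$$
takes this finite-dimensional polydisc continuously into itself. By Brouwer's theorem it has a fixed point.

At the fixed point, (14) reads $Z_B^*=\sum_Q\mu_Qv_Q+O(Y^{-r})$ for every box of the design. Combine this with (16) and the definition of $f_\omega$. If $T_0$ is large in terms of $f$ and $\varepsilon$, then for every $T\ge T_J$,
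$$\|\Phi_T(\omega)-f\|<C_1\varepsilon,\qquad\text{where }\ \Phi_T(\omega)=D(s,\omega)\sum_{B:\,Y<T}Z_B^*\tag{17}$$
and $C_1$ depends only on $\lambda$.

**Conclusion step.** Call the values $\omega_j(p)$ with $j\le r$ and $p\le CT_J$ the *head*, and those with $j\le r$ and $p>CT_J$ the *tail*. Put $\omega'=(\omega_{r+1},\dots,\omega_m)$.

In our construction the tail is free, so it has Haar distribution. Hence, for $\omega'=1$, the tails for which some head satisfies (17) form an open set of measure at least $0.8$.

Next fix any $\omega'$. Split $Z_B^*$ according to the $CT_J$-smooth parts of $n_0,\dots,n_r$. The number of classes is bounded by a power of $\log(CY)$ depending on $T_J$. Within a class, the head contributes a common unimodular factor, and the terms are orthogonal as functions of the tail. As in (6),
$$\mathbb E_{\rm tail}\sup_{\rm head}\|Z_B^*\|\ll_{T_J}Y^{-c_1/2},$$
uniformly in $\omega'$. Choose $T$ so large that, for every $\omega'$, we have $\sup_{\rm head}\sum_{Y\ge T}\|Z_B^*\|<\varepsilon$ on a set of tails of measure at least $0.9$.

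The function $\Phi_T$ is uniformly continuous on $\Omega$. So, for each $\omega'$ in a neighbourhood of $1$, there is a set of tails of measure at least $0.7$, for each of which a non-empty open set of heads gives $\|D\sum_BZ_B^*-f\|\ll_\lambda\varepsilon$. By (7) and Fubini's theorem, $\|Z(s,\omega)-f\|\ll_\lambda\varepsilon$ with positive probability. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

## 8. A weak approximate functional equation and the proof of Lemma 2

Let $\phi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The next lemma plays the role of the weak approximate functional equation in [1].

**Lemma 8.** *The function $Z$ continues holomorphically to $\mathcal T$. Let $\xi,\epsilon\in(0,1)$ be fixed. If $t\in[0,T]^{N+1}$ and $t_0\ge\xi T$, then uniformly on $K'$,*
$$Z(s+it)=\sum_x\phi\big(P_0(x)/T^{1+\epsilon}\big)P(x)^{-s-it}+O(1/T).$$

*Proof.* We work in the convex tube where (1) holds and $\langle\sigma\rangle>r/2$. Put $h(x)=(\sum1/x_i)^{-1}\asymp\min x_i$ and $\phi_1(u)=-u\phi'(u)$. Define
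$$Z_H(s)=\sum_x\phi(h(x)/H)P(x)^{-s},\qquad g_s(x)=\phi_1(h(x))P(x)^{-s}.$$
By (4), the series $Z_H$ converges absolutely. The function $g_s$, extended by zero, is smooth on $\mathbb R^r$. By (4) again, its derivatives of order $k$ have $L^1$-norm $O((1+|s|)^k)$, locally uniformly in $\sigma$. Poisson summation gives
$$H\frac{\partial Z_H}{\partial H}=H^{-\langle s\rangle}\sum_xg_s(x/H)=H^{r-\langle s\rangle}\Big(\int g_s+O\big((1+|s|)^{r+1}H^{-r-1}\big)\Big).$$
Integrating from $H$ to infinity, first for $\langle\sigma\rangle>r$, we obtain
$$Z(s)=Z_H(s)+\frac{H^{r-\langle s\rangle}}{\langle s\rangle-r}\int g_s+O\Big(\frac{(1+|s|)^{r+1}}H\Big).$$
The remainder is holomorphic throughout the tube, so this gives the continuation.

In polar coordinates, $\int g_s$ is a bounded multiple of $\int\phi_1(u)u^{r-1-\langle s\rangle}du$. It therefore decays faster than any power of $|\operatorname{Im}\langle s\rangle|$. Taking $H=T^{r+2}$, we get $Z(s+it)=Z_H(s+it)+O(1/T)$.

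It remains to remove the part of $Z_H$ weighted by $1-\phi(P_0(x)/T^{1+\epsilon})$. Use a smooth dyadic partition in each coordinate. By (4), the pieces with $Y>T^{C_2}$ contribute $O(1/T)$ if $C_2$ is large.

On any other piece $Y\gg T^{1+\epsilon}$. Choose $i$ with $x_i\asymp Y$. The phase $\Psi=\sum t_j\log P_j$ satisfies $\partial_i^k\Psi\ll_kT/Y^k$. Also $\partial_i\Psi\asymp T/Y=o(1)$, because all its terms are non-negative and $t_0\ge\xi T$. The $k$th derivative of the amplitude in $x_i$ is $O(Y^{-k})$. Poisson summation in $x_i$ and repeated integration by parts show that the piece is $O(T^{-k})$ for every $k$. ∎

*Proof of Lemma 2.* By the Kronecker–Weyl theorem, the characters $\gamma\mapsto\gamma^{-it_j}$ become equidistributed in $\Omega$. So the sum over the boxes with $Y<L$ converges in distribution to $\sum_{Y<L}Z_B$ for each fixed $L$.

The shifts with $t_0<\xi T$ have proportion $\xi$, which is arbitrarily small. By (6) and Lemma 8, it therefore suffices to show that each box with $Y\ll T^{1+\epsilon}$ contributes $O(Y^{-c})$ to the smoothed sum in mean square, for some $c>0$, uniformly on $K'$.

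The mean value theorem [11] says that an exponential sum with coefficients $b_n$ and $\rho$-separated frequencies has mean square $\ll(1+1/(\rho T))\sum|b_n|^2$ on $[0,T]$. Applied in $t_1,\dots,t_r$, it gives the bound
$$VW_B^2\prod_i(1+X_i/T)\ll Y^{-2c_1+r\epsilon},$$
which suffices for small $\epsilon$.

Now let $t=\tau v$ and $m=r$. By Baker's theorem [3, Theorem 2.1], the logarithms of the primes are linearly independent over $\overline{\mathbb Q}$. So the numbers $v_j\log p$ are linearly independent over $\mathbb Q$, and the finite sums again have the right limit.

In a given box, fix all coordinates except a largest one. The frequencies $\sum v_j\log n_j$ are then separated by $\gg1/Y$. By the mean value theorem, the triangle inequality and (4), the root mean square is
$$\ll VW_BY^{-1/2+\epsilon}\ll Y^{r-\lambda-1/2+\epsilon}.$$
This suffices, since $K'$ may be chosen with $\lambda>r-1/2$. ∎

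## 9. Questions and future work

### 9.1 Can condition (1) be relaxed?

The random series converges in mean square in a region larger than $\mathcal T$. For $\zeta_{MT,2}$, condition (1) says that $\sigma_0+\sigma_i>1$ for $i=1,2$, while mean square convergence needs only $\sigma_0+\sigma_i>1/2$ and $\langle\sigma\rangle>1$. In the larger region the boxes with a bounded side are no longer negligible, and Lemma 4 does not cover them.

### 9.2 Which other series are universal?

Our method uses the integral relation $P_0=\sum a_iP_i$. It does not apply to the Euler–Zagier series of [1], whose linear forms are independent, or to Weyl group multiple Dirichlet series. We do not know whether Theorem 1 holds for arbitrary positive real $a_i$.

### 9.3 Are there effective versions?

We have used Lemma 6 and several compactness arguments without quantitative bounds. The proof therefore gives no bound for the first shift $t$ or for the density in (3).
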